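# Cavity quasinormal modes as exterior probes of rotating black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Schwarzschild black hole inside a reflecting wall, Grozdanov, Movrin and Valach obtained a thermal product formula and the overtone law $\omega_n\sim2\pi n/t_*$. They assumed a growth bound and a single ray of poles, and left rotation open. We prove rotating counterparts of both statements for a massless scalar field, at every subextremal spin and with neither assumption. The product formula fails for an individual spheroidal harmonic, but holds for the determinant of the wall correlator, for any cosmological constant. For Kerr and Kerr–de Sitter black holes, the overtone law splits into a polar and an equatorial law with different complex bouncing times. We determine both, including their logarithmic and constant terms. In Kerr, the same spacings survive when the mirror is replaced by an arbitrarily weakly reflecting thin shell.

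---

**Introduction and motivation.—** The black holes seen by gravitational-wave detectors and radio interferometers rotate. Rotation also changes the interior qualitatively: it creates an inner horizon and turns the spacelike singularity into a timelike ring. Any proposal to infer interior geometry from exterior spectroscopy must therefore be tested on the Kerr metric.

In Anti-de Sitter space, geodesics that bounce off the singularity control the high quasinormal modes (QNMs) [1], and the QNMs in turn fix the two-sided correlator through a thermal product formula [2]. Grozdanov, Movrin and Valach carried these ideas over to Schwarzschild black holes in a cavity, with any cosmological constant $\Lambda$ [3,4]. Later work on static backgrounds computed subleading terms by WKB matching [5], related such terms to Kasner exponents [6], and found a similar tower for a discontinuous Regge–Wheeler potential [7].

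For Kerr without a wall, the high overtones run parallel to the imaginary axis and form prolate and oblate families [8]. The closest works to ours are those of Arnaudo and Withers [9] and of Ciattaglia, Kuntz and Barausse [10]. They associated these families with equatorial and axial light rays, and used the rays to locate where QNM sums converge. The two complex turning points that appear below are those of Ref. [9].

Here we address the problem posed at the end of Ref. [3], namely the cavity product formula and the cavity overtone law with rotation. The obstacle is that the separation constant is a multivalued function of frequency. We state the results in the main text and prove them in the appendices.

**The cavity thermal product formula with rotation.—** Set $G=c=1$ and consider a Kerr–(A)dS black hole with mass and spin parameters $M$ and $a$. Define

$$\alpha=\frac{\Lambda a^2}{3},\qquad \Xi=1+\alpha>0,\qquad \Delta=(r^2+a^2)\Big(1-\frac{\Lambda r^2}{3}\Big)-2Mr .$$

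The event horizon $r_+$ is a simple zero of $\Delta$. The wall lies at $r=R$, with $\Delta>0$ on $(r_+,R]$. A massless scalar $e^{-i\omega t+im\phi}S(u)\psi(r)$, where $u=\cos\theta$, obeys

$$\partial_r(\Delta\,\partial_r\psi)+\Big(\frac{K^2}{\Delta}-\lambda\Big)\psi=0,\qquad K=(r^2+a^2)\omega-a\Xi m, \tag{1}$$

$$\mathcal A(\omega)S\equiv-\partial_u(P\,\partial_uS)+\frac{[a\omega(1-u^2)-\Xi m]^2}{P}\,S=\lambda S, \tag{2}$$

with $P=(1-u^2)(1+\alpha u^2)$ and $S$ regular at the poles. We fix $m$ and denote the eigenvalues of $\mathcal A(\omega)$, repeated by algebraic multiplicity, by $\lambda_\ell(\omega)$, $\ell\ge|m|$.

Let $\beta=4\pi(r_+^2+a^2)/\Delta'(r_+)$ be the inverse temperature and $\Omega=a\Xi/(r_+^2+a^2)$ the angular velocity of the horizon. The ingoing and outgoing solutions of (1) behave as $h_\pm\sim(r-r_+)^{\mp i\sigma}$, where $\sigma=\beta(\omega-m\Omega)/4\pi$. By the Frobenius method,

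$$F_\pm(\omega,\lambda)=\frac{h_\pm(R)}{\Gamma(1\mp2i\sigma)}$$

are entire in both variables. The Dirichlet QNMs $\omega_j$ are the zeros of $\prod_\ell F_+(\omega,\lambda_\ell(\omega))$, counted with multiplicity. Only finitely many factors can vanish in a bounded region.

The retarded and advanced wall correlators are $G_\pm=-\Delta\,\partial_r\ln h_\pm|_R$. As in Ref. [3], we define the two-sided correlator by

$$G_{12}=\frac{G_+-G_-}{2i\sinh[\beta(\omega-m\Omega)/2]} . \tag{3}$$

This definition needs no equilibrium state, and superradiantly growing modes [11] are allowed among the $\omega_j$.

Let $g$ solve (1) with $g(R)=0$ and $\Delta g'(R)=1$. Let $g^\circlearrowleft$ be its continuation once anticlockwise around $r_+$. Our starting point is the identity

$$\frac1{G_{12}}=\Phi(\omega,\lambda)\equiv-i\,g^\circlearrowleft(R)=\frac{2\pi}{\Delta'(r_+)}F_+F_- . \tag{4}$$

Contours that encircle the horizon are familiar from Refs. [12,13]. Their advantage here is compactness, which makes $\Phi$ of exponential type in $\omega$ at fixed $\lambda$. The same argument applies to the static scalar, electromagnetic and gravitational master equations, and proves the growth bound assumed in Ref. [3].

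With rotation, the eigenvalues $G_{12,\ell}(\omega)=1/\Phi(\omega,\lambda_\ell(\omega))$ need not be meromorphic. For $\Lambda=m=0$ and $a\neq0$, every one of them is multivalued, so the static formula is false harmonic by harmonic.

The formula is restored by taking the determinant over $\ell$. Let $q_\ell(\omega)$ be the second-order Taylor polynomial of $\ln G_{12,\ell}$ at $\omega=0$, and let $E(x)=(1-x)e^{x+x^2/2}$. *For every $\Lambda$, every wall position and every $m$,*

$$\prod_{\ell\ge|m|}G_{12,\ell}(\omega)\,e^{-q_\ell(\omega)}=\prod_j\frac1{E(\omega/\omega_j)\,E(\omega/\omega_j^*)} . \tag{5}$$

The reciprocals of both sides converge locally uniformly in the whole plane. Expanding at $\omega=0$ gives the sum rules

$$\sum_\ell\partial_\omega^k\ln G_{12,\ell}(0)=2(k-1)!\,\operatorname{Re}\sum_j\omega_j^{-k},\qquad k\ge3 . \tag{6}$$

These statements are proved in Appendix A.

**Two asymptotic spacings of QNMs in a reflecting cavity.—** From now on, $\Lambda\ge0$ and $a>0$, and the horizons are distinct: $0<r_-<r_+<R<r_c$, with $r_c=\infty$ for $\Lambda=0$. Fix any closed sector $\mathcal S$ inside $-\pi/2<\arg\omega<0$. The left half-plane follows from the symmetry $(\omega,m)\to(-\omega^*,-m)$.

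For each $k=0,1,2,\dots$ and large $\omega\in\mathcal S$, Eq. (2) has holomorphic eigenvalue branches

$$\lambda=A_2\omega^2+A_1\omega+O(1) \tag{7}$$

of two kinds. Polar (oblate) branches concentrate on the axis, and there is one of each parity for every $k$. Equatorial (prolate) branches concentrate at $u=0$. With $N=k+(|m|-m)/2$ and $Q_0=(r^2+a^2)^2-A_2\Delta$, their data are:

| | polar | equatorial |
|---|---|---|
| $A_2$ | $0$ | $a^2$ |
| $A_1$ | $2a(2N+1)$ | $ia\sqrt\Xi\,(2k+1)-2a\Xi m$ |
| $Q_0$ | $(r^2+a^2)^2$ | $r\,[\Xi r(r^2+a^2)+2Ma^2]$ |
| $\gamma$ | $(2N+1)/4$ | $0$ |
| $s$ | $2^{N+1}\sqrt\pi/N!$ | $1$ |

In each case, $Q_0$ vanishes at exactly one point $r_t$ of the open lower half-plane. For the polar family, $r_t=-ia$. Define

$$z(r)=\int_r^R\frac{\sqrt{Q_0}}{\Delta}\,dr,\qquad z_0=z(r_t),\qquad t_*=2z_0, \tag{8}$$

where $\sqrt{Q_0(R)}>0$ and the path lies in the lower half-plane. We also need

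$$b=-\frac{2a\Xi m(r^2+a^2)+A_1\Delta}{2Q_0},\qquad \delta=\int_0^{z_0}\Big(b-\frac{i\gamma}{z-z_0}\Big)dz, \tag{9}$$

where the integral runs along the straight segment and converges.

*Suppose that $\operatorname{Re}t_*>0$. Let $\mathcal S$ contain the direction $-\arg t_*$ in its interior. Then, on each branch (7), all but finitely many QNMs in $\mathcal S$ are simple and form a single infinite tower,*

$$\omega_nt_*=2\pi n+2i\gamma\ln(2\pi n)+\pi\gamma-\frac\pi2-2\delta+i\ln(s\varrho)+o(1),\qquad n\to\infty . \tag{10}$$

*Here $\varrho=1$ for a Dirichlet wall, and $\varrho=-1$ for a Neumann or constant Robin wall.*

The single spacing of Ref. [3] is therefore replaced by two:

$$\omega^{\rm pol}_{n+1}-\omega^{\rm pol}_n\to\frac{2\pi}{t_*^{\rm pol}},\qquad \omega^{\rm eq}_{n+1}-\omega^{\rm eq}_n\to\frac{2\pi}{t_*^{\rm eq}} . \tag{11}$$

The proof occupies Appendices B–D. As a check on the phases, the local data of the Schwarzschild singularity are $\gamma=\delta=0$ and $s=2$. Inserting them in (10) reproduces the static offset $-\pi/2+i\ln2$ of Ref. [5].

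**Spectrum as exterior signature of the complexified geometry.—** Null geodesics with zero axial angular momentum, moving along the axis or in the equatorial plane, obey $dt/dr=\pm\sqrt{Q_0}/\Delta$. Thus $t_*$ is the time of a round trip from the wall to $r_t$. For $\Lambda=0$, with principal logarithms,

$$t_*^{\rm pol}=2(R+ia)+\frac{4M}{r_+-r_-}\Big[r_+\ln\frac{R-r_+}{-ia-r_+}-r_-\ln\frac{R-r_-}{-ia-r_-}\Big]. \tag{12}$$

The real part of $t_*$ increases with $R$ from $-\infty$ to $+\infty$. The condition $\operatorname{Re}t_*>0$ says that the wall lies outside the bounce radius of Ref. [9]. For $\Lambda=0$, that radius tends to $2.557M$ as $a\to0$ and to $(1+\sqrt2)M$ as $a\to M$ [9]. Since $\partial_R(t_*^{\rm pol}-t_*^{\rm eq})>0$, the two spacings can coincide for at most one wall position.

Rotation changes the interpretation of the spectrum in three ways.

First, neither ray reaches the real ring. The polar ray ends where $r^2+a^2u^2=0$, on the complexified curvature singularity. The equatorial ray turns at a complex point of finite curvature.

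Second, the spectrum distinguishes the two end points. At a perfect mirror, only polar towers drift logarithmically, and the coefficient $2\gamma=N+\frac12$ is independent of $M$, $a$, $\Lambda$ and $R$.

Third, the static relation $\operatorname{Im}t_*=\beta/2$ becomes a strict inequality,

$$0<\operatorname{Im}t_*<\beta/2, \tag{13}$$

although $\operatorname{Im}t_*$ is still independent of $R$. For example, (12) gives $\operatorname{Im}t_*^{\rm pol}\to(3\pi+4)M$ as $a\to M$, where $\beta$ diverges.

**The QNM spectrum transmitted through a thin shell.—** A distant observer needs the wall to leak. Take $\Lambda=0$ and replace the mirror by a thin shell of strength $\eta>0$, across which $\psi$ is continuous and

$$\big[\Delta\,\partial_r\psi\big]_{R^-}^{R^+}=\eta\,\psi(R). \tag{14}$$

The QNMs are now ingoing at the horizon and outgoing at infinity. *For every $\eta>0$, the statement containing Eq. (10) holds with*

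$$\varrho=\frac{i\eta\,t_*}{4\pi n\sqrt{Q_0(R)}} . \tag{15}$$

The shell lowers the coefficient of $i\ln n$ by one and shifts the constant. It leaves the limits (11) unchanged, even though it becomes fully transparent at high real frequency. This is the rotating counterpart of the mechanism in Ref. [7].

**Discussion and future directions.—** Equations (5) and (10) extend both results of Refs. [3,4] to scalar fields on rotating black holes. Equation (15) shows that the asymptotic spacings do not depend on having a good mirror.

Equation (10) holds at fixed $m$ and $k$ and is not claimed to be uniform as $a\to0$. It does not describe modes whose angular index grows with $n$, or modes whose direction approaches either axis, although all Dirichlet modes enter (5). We have not proved (10) for $\Lambda<0$. Nor have we treated electromagnetic or gravitational waves with rotation, for which a physical wall can couple different harmonics. The electromagnetic case is the next step towards the observation proposed in Ref. [3].

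## Appendix A: The rotating cavity thermal product formula

We use the following Liouville–Green (LG) theorem here and in Appendix D (Ref. [14], Ch. 6, Theorem 11.1). Let $\chi''+(p^2+U)\chi=0$, with $p\ne0$ and $U$ holomorphic. For each sign and each base point, possibly at infinity, there is a solution

$$\chi=p^{-1/2}e^{\pm i\int p}(1+\varepsilon),\qquad |\varepsilon|,\,|\varepsilon'/p|\le e^{\mathcal V}-1,\qquad \mathcal V=\int\Big|p^{-1/2}(p^{-1/2})''+\frac Up\Big|\,|dz| .$$

The bound holds along every path from the base point on which $|e^{\pm i\int p}|$ is nondecreasing. We call such paths progressive.

*The identity (4).* The Wronskian is $\Delta(h_+h_-'-h_+'h_-)=2iK(r_+)$. Hence (3) gives

$$\frac1{G_{12}}=\frac{\sinh(2\pi\sigma)\,h_+(R)h_-(R)}{K(r_+)},\qquad\text{while}\qquad g=\frac{h_+(R)\,h_--h_-(R)\,h_+}{2iK(r_+)} .$$

The loop multiplies $h_\pm$ by $e^{\pm2\pi\sigma}$, so $-ig^\circlearrowleft(R)=1/G_{12}$. The last form in (4) follows from $K(r_+)=\sigma\Delta'(r_+)$ and the reflection formula for $\Gamma$.

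We have $F_-(\omega,\lambda)=F_+(\omega^*,\lambda^*)^*$ and $\mathcal A(\omega^*)=\mathcal A(\omega)^\dagger$. The zeros of $\prod_\ell\Phi(\omega,\lambda_\ell)$ are therefore the $\omega_j$ and the $\omega_j^*$.

None of these zeros lies at $\omega=0$. If $am\neq0$, then $h_+$ carries a nonzero conserved flux and cannot vanish. If $am=0$, then $(\Delta h_+')'=\lambda h_+$ with $\lambda\ge0$, so $h_+\ge1$.

*Bounds on $\Phi$.* Put $x=\int_{r_+}^rdr/\sqrt\Delta$, $d=x(R)$ and $\chi=\Delta^{1/4}\psi$. The function $r(x)$ is even and holomorphic near $[-d,d]$. The loop becomes the broken line $d\to i\epsilon\to-d$, with $\epsilon$ small and fixed. On this line, $\chi''=(\lambda+Y)\chi$, where $Y$ and its first two derivatives are $O(1+|\omega|^2)$. Grönwall's inequality gives

$$\ln|\Phi|\le C\big(1+|\omega|+|\lambda|^{1/2}\big). \tag{A1}$$

Suppose that $\operatorname{Re}\lambda>0$ and $|\lambda|>C_0(1+|\omega|^2)$, with $C_0$ large. Then $\operatorname{Re}\int\sqrt{\lambda+Y}\,dx$ is strictly monotone on the line. The LG theorem, applied from each end, gives

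$$\Phi=\frac{1+O(|\lambda|^{-1/2})}{2\sqrt{\Delta(R)\,(\lambda+Y(d))}}\;\exp\int_{-d}^d\sqrt{\lambda+Y}\,dx .$$

In this region $\Phi=e^f$, with $f$ holomorphic and $|f|\le C|\lambda|^{1/2}$. Cauchy's estimates yield

$$|\partial_\omega^j\partial_\lambda^kf|\le C_{jk}|\lambda|^{(1-j-2k)/2}\quad\text{for}\quad|\arg\lambda|\le\frac\pi4,\quad|\lambda|\ge4C_0(1+|\omega|^2). \tag{A2}$$

*The product over $\ell$.* Write $\mathcal A(\omega)=\mathcal A_0+B(\omega)$, where $\mathcal A_0=\mathcal A(0)\geq0$ and $B$ is multiplication by

$$\frac{a^2\omega^2(1-u^2)-2a\Xi m\omega}{1+\alpha u^2}.$$

A Liouville transformation turns $\mathcal A_0$ into a bounded perturbation of a multiple of the associated Legendre operator. Its eigenvalues are therefore $\mu_\ell=c\,\ell(\ell+1)+O(1)$ with $c>0$, and they are simple. Let $B_{\ell\ell}$ be the diagonal elements of $B$ in its eigenbasis.

Define quadratic polynomials in $\omega$ by

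$$p_\ell(\omega)=\sum_{j=0}^2\frac{\omega^j}{j!}\,\partial_\omega^jf(0,\mu_\ell)+B_{\ell\ell}(\omega)\,\partial_\lambda f(0,\mu_\ell)$$

if $\mu_\ell\ge4C_0$, and by $p_\ell=0$ otherwise. We show that $D=\prod_\ell\Phi(\omega,\lambda_\ell)e^{-p_\ell}$ is entire and of order at most two.

Let $|\omega|\le\rho$ with $\rho\ge2$. Choose $\tau=C_1\rho^2$ with $C_1$ so large that $\|B\|\le\tau/10$ and $\tau\ge16C_0(1+\rho^2)$. The spectrum of $\mathcal A(\omega)$ lies in the discs of radius $\tau/10$ about the $\mu_\ell$. For large $\ell$, these discs are disjoint and contain one eigenvalue each. For large $L$, the product over $\ell\le L$ is thus unambiguous and holomorphic in $\omega$.

On the wedge $\mathcal W=\{|\arg(\lambda+\tau/2)|\le\pi/4\}$, which contains the spectrum, set

$$\tilde f(\lambda)=f(\omega,\lambda+\tau)-\tau\,\partial_\lambda f(\omega,\lambda+\tau).$$

We split $\ln D$ into three sums.

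(i) The first sum is $\sum_\ell[\ln\Phi(\omega,\lambda_\ell)-\tilde f(\lambda_\ell)]$. If $|\lambda_\ell|\ge\tau$, Taylor's theorem and (A2) bound the modulus of a term by $C\tau^2|\lambda_\ell+\tau|^{-3/2}$. Otherwise, (A1) and (A2) give the same upper bound for its real part. Weyl's inequality between eigenvalues and singular values [15] gives

$$\sum_\ell|\lambda_\ell+\tau|^{-3/2}\le C\sum_\ell(\mu_\ell+\tau)^{-3/2}\le C/\tau .$$

So the tail converges uniformly, and the real part of the sum is at most $C\tau$.

(ii) For the second sum, put $X=B(\mathcal A_0-\lambda)^{-1}$. This operator is trace class, and $\det(1+X)$ has zeros at the $\lambda_\ell$ and poles at the $\mu_\ell$. The argument principle gives

$$\sum_{\ell\le L}\big[\tilde f(\lambda_\ell)-\tilde f(\mu_\ell)-B_{\ell\ell}\tilde f'(\mu_\ell)\big]=-\frac1{2\pi i}\oint\tilde f'\,\operatorname{tr}\big[\ln(1+X)-X\big]\,d\lambda .$$

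The contour is $\partial\mathcal W$, closed by a vertical segment midway between $\mu_L$ and $\mu_{L+1}$. On it, $\|X\|\le\frac12$, so the trace is bounded by the squared Hilbert–Schmidt norm of $X$. That norm is at most $\tau^2\sum_\ell|\lambda-\mu_\ell|^{-2}$.

This bound is $O(\tau^2|\lambda+\tau|^{-3/2})$ on $\partial\mathcal W$. It is $O(\tau^2L^{-2})$ on the closing segment, whose length is $O(L^2)$. Since $|\tilde f'|\le C|\lambda+\tau|^{-1/2}$, the segment contributes $O(\tau^2/L)$. The sum therefore converges uniformly and is $O(\tau)$.

(iii) The third sum is $\sum_\ell[\tilde f(\mu_\ell)+B_{\ell\ell}\tilde f'(\mu_\ell)-p_\ell]$. By (A2), its terms are $O(\rho^3/\ell^2)$ for $\mu_\ell\ge\tau$, and $O(\rho^2/(1+\ell))$ otherwise. It converges uniformly and is $O(\rho^2\ln\rho)$.

Hence $D$ is entire, $\ln|D|\le C\rho^2\ln\rho$, and its zeros are those of its factors. Near $\omega=0$, the series $\sum_\ell[\ln\Phi(\omega,\lambda_\ell)-p_\ell]$ converges uniformly, and so do its Taylor coefficients. We may therefore replace $p_\ell$ by $-q_\ell$, which multiplies $D$ by the exponential of a quadratic polynomial.

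The resulting function is $1+O(\omega^3)$. By Hadamard's theorem, it equals $e^{q}\prod_jE(\omega/\omega_j)E(\omega/\omega_j^*)$ with $\deg q\le2$. Since $E(x)=1+O(x^3)$, we get $e^q=1$. This proves (5).

*Failure at fixed $\ell$.* Let $\Lambda=m=0$ and $v=a^2\omega^2$. In every disc, $\lambda_\ell$ is a root of a monic polynomial with holomorphic coefficients. If it returned to itself along every loop based at $\omega=0$, it would be an entire function of $v$.

Taking the expectation value of (2) gives $\operatorname{Im}\lambda_\ell=\langle1-u^2\rangle\operatorname{Im}v$. An entire function that preserves both half-planes is linear with positive slope. However, the min–max principle, with trial functions supported near $u=1$, gives $\lambda_\ell=o(v)$ as $v\to+\infty$. Hence some loop takes $\lambda_\ell$ to $\lambda_{\ell'}$ with $\ell'\ne\ell$.

At $\omega=0$, Eq. (1) is solved by the Legendre polynomial $P_\ell$, and

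$$\Phi\big(0,\ell(\ell+1)\big)=\frac{2\pi}{r_+-r_-}\,P_\ell\Big(\frac{R-M}{\sqrt{M^2-a^2}}\Big)^2 .$$

The argument of $P_\ell$ exceeds one, so this is strictly increasing in $\ell$. Thus $G_{12,\ell}$ is multivalued.

## Appendix B: Angular eigenvalues at large complex frequency

For $\Lambda=0$, the expansions (7) are classical [16]. We derive them in the form needed here, for $\Lambda\ge0$ and uniformly in $\mathcal S$. Fix a parity and work on $0<u<1$.

For the polar family, let $\kappa=a\omega$, $w=(1-u^2)/(1+\alpha u^2)$ and $y=|\kappa|(1-u)$. For the equatorial family, let $\kappa=ia\omega$, $w=\Xi u^2/(1+\alpha u^2)$ and $y=|\kappa|^{1/2}u$. In both cases, $\varphi=\arg\kappa$ stays in a compact subset of $(-\pi/2,\pi/2)$, and

$$H\equiv\frac{\mathcal A(\omega)-A_2\omega^2}{\kappa}=\frac{\mathcal A_0}{\kappa}+\kappa w-\frac{2a\Xi m\omega}{\kappa(1+\alpha u^2)} .$$

Take any sequence with $|\kappa|\to\infty$ and $\varphi$ convergent. In the variable $y$, the coefficients of $H$ converge locally to those of

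$$H_\infty^{\rm pol}=\Xi e^{-i\varphi}\Big(-2\partial_y\,y\,\partial_y+\frac{m^2}{2y}\Big)+\frac{2e^{i\varphi}}{\Xi}\,y-2m,\qquad H_\infty^{\rm eq}=-e^{-i\varphi}\partial_y^2+\Xi e^{i\varphi}y^2+2i\Xi m .$$

These are complex dilations of the Laguerre and Hermite oscillators. They have compact resolvents, and their eigenvalues are algebraically simple and independent of $\varphi$. The eigenvalues are $2(2k+|m|+1)-2m$ and $\sqrt\Xi\,(2k+1)+2i\Xi m$, respectively. In the equatorial case, $k$ has the chosen parity.

Let $T=(H+C)^{-1}$ with $C$ large, extended by zero to $L^2(0,\infty)$. Up to a bounded term, the real part of $H$ is $\cos\varphi\,(\mathcal A_0/|\kappa|+|\kappa|w)$. Suppose that $v_j$ converges weakly to $v$. Then $Tv_j$ is bounded in the corresponding form norm. The kinetic term gives local compactness and the growing potential controls the tails, so $Tv_j$ is precompact in $L^2$.

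Every limit point has finite form norm and solves the limiting equation weakly. It therefore equals $T_\infty v$, where $T_\infty=(H_\infty+C)^{-1}$. This holds for all weakly convergent sequences, and $T_\infty$ is compact, so $\|T-T_\infty\|\to0$.

Consequently, $H$ has exactly one simple eigenvalue $e$ near each eigenvalue $e_\infty$ of $H_\infty$, and its Riesz projection $\Pi$ converges in norm. Being simple, $e$ is holomorphic in $\omega$.

For the rate, let $S_\infty$ be the limiting eigenfunction with the same $\varphi$, smoothly cut off near $u=\frac12$. It decays exponentially, so Taylor expansion of the coefficients gives $\|(H-e_\infty)S_\infty\|=O(1/|\kappa|)$. The identity

$$(e-e_\infty)\,\Pi S_\infty=\Pi\,(H-e_\infty)S_\infty$$

then gives $e=e_\infty+O(1/|\kappa|)$. Multiplying by $\kappa$ proves (7).

## Appendix C: Global structure of the complex tortoise coordinate

The value $z_0=x_0+iy_0$ does not depend on the path in the lower half-plane. Indeed, $\Delta$ has only real roots. In the equatorial case, the double cover of the half-plane branched at $r_t$ is simply connected and has just one point over $r_t$.

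We prove (13) and the following statement: *the inverse function $r(z)$ is holomorphic on*

$$\mathcal U=\{|\operatorname{Im}z|<y_0\}\cup\{\operatorname{Re}z>x_0\}, \tag{C1}$$

*avoids the zeros of $Q_0$ and $\Delta$ there, tends to $r_t$ at $z_0$, and tends to $r_+$ as $\operatorname{Re}z\to+\infty$. For $\Lambda=0$, it also extends to $\operatorname{Re}z<x_0$.*

*A monotonicity property.* In the equatorial case, $Q_0$ also has the real zeros $0$ and $r_1<0$, which we must show to be harmless. Write $r_e=r_t^*=|r_e|e^{i\varphi}$ and $M'=M/\Xi$. The relations between the roots of $r^3+a^2r+2M'a^2$ give $\pi/3<\varphi<\pi/2$ and

$$\frac{M'}a=\frac{\cos\varphi}{(1-4\cos^2\varphi)^{3/2}} . \tag{C2}$$

Put $x=a/r_+$. The inequality $r_+\Delta'(r_+)-\Delta(r_+)>0$ implies $\Lambda r_+^2<1-x^2$. It follows that $\alpha<1/12$ and

$$\frac{2M}a=\Big(x+\frac1x\Big)\Big(1-\frac{\Lambda r_+^2}3\Big)>\frac{2}{3x}+x\ge\frac{2\sqrt6}3 .$$

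Hence $M'/a>3/4$. The right side of (C2) decreases with $\varphi$ and is below $0.64$ at $\varphi=2\pi/5$. Therefore $\pi/3<\varphi<2\pi/5$.

On the segment $r=tr_e$, $0<t<1$, we have

$$Q_0=\Xi\,t(1-t)\,r_e\big[2M'a^2-r_e^3(t+t^2)\big].$$

The argument of the bracket lies in $[0,3\varphi-\pi]$. Moreover, summing over the roots $r_k$ of $\Delta$,

$$\frac{d\arg\Delta}{d|r|}=-\sin\varphi\sum_k\frac{r_k}{|r-r_k|^2}<0 .$$

For $\Lambda=0$, both roots are positive. For $\Lambda>0$, the sign follows because the roots sum to zero and the single negative root is the farthest from $r$.

The total decrease of $\arg\Delta$ is less than $3(\pi-\varphi)<2\pi$. Since $\Delta(0)=a^2$ and $\Delta(r_e)=4M'^2a^2/r_e^2$, it equals $2\varphi$. Up to the sign of the root, it follows that

$$\arg\Big(\frac{\sqrt{Q_0}}{\Delta}\,dr\Big)\in\Big[\frac{3\varphi}2,\;5\varphi-\frac\pi2\Big]\subset\Big(\frac\pi2,\frac{3\pi}2\Big). \tag{C3}$$

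Thus $\operatorname{Re}z$ is strictly monotone along the segment from $0$ to $r_e$.

*Trajectory structure.* We apply the structure theorem for rational quadratic differentials [17] to $dz^2=Q_0\,dr^2/\Delta^2$. Horizontal and vertical trajectories are curves of constant $\operatorname{Im}z$ and $\operatorname{Re}z$. For either kind, the theorem says the following.

- A trajectory with both ends at poles lies in a maximal domain that $z$ maps conformally onto a strip or a half-plane.
- A double pole encircled by closed trajectories lies in a maximal domain that an exponential of $z$ maps conformally onto a disc.
- Each side of such a domain contains a zero of $dz^2$. At that zero, the domain fills a sector between adjacent trajectories.

Each domain used below is symmetric under complex conjugation. By injectivity, it meets the real axis in a single interval, and each of its two halves lies in one half of the $r$-plane.

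*The strip.* The interval $(r_+,r_c)$ is a horizontal trajectory. It lies in a maximal strip $|\operatorname{Im}z|<y$, whose upper half maps into $\operatorname{Im}r<0$.

Neither real zero lies on the boundary of this strip. Each sector at a real zero either contains real points outside $(r_+,r_c)$, or is bounded by the real horizontal trajectory leaving that zero. This trajectory ends at $r_-$, or at the negative root of $\Delta$ (at $-\infty$ if $\Lambda=0$). The sides of the strip end at $r_+$ and $r_c$, so both alternatives are impossible.

The zero on the upper side is therefore $r_t$. By path independence, it sits at $z_0$, and $y=y_0>0$.

*The disc.* The vertical trajectories near $r_+$ are closed, and $e^{-4\pi z/\beta}$ is a local coordinate there. It maps a maximal domain $\mathcal D$ onto a disc, which corresponds to a half-plane $\operatorname{Re}z>x_1$. The real points of $\mathcal D$ lie in $(r_-,r_c)$.

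Suppose that a real zero lay on $\partial\mathcal D$. The sector filled there contains no real points, so it is bounded by the vertical trajectory $(r_1,0)$. Then $\mathcal D$ fills the sector $\pi/3<\arg r<\pi$ at the origin, and the segment from $0$ to $r_e$ starts inside $\mathcal D$. By (C3), $\operatorname{Re}z$ never returns to its boundary value along this segment. Hence $r_e\in\mathcal D$, which is impossible for a zero of $dz^2$.

So $r_t$ lies on the boundary of the half-disc $0<\operatorname{Im}z<\beta/4$. This gives $x_1=x_0$. Since $r_t$ is not real, it also gives $y_0<\beta/4$. This proves (13) and the statement about (C1).

*The outer half-plane.* For $\Lambda=0$, large positive $r$ lies in a maximal half-plane $\operatorname{Re}z<x_2$ of vertical trajectories. The argument just given excludes the real zeros from its boundary, so $x_2=x_0$.

## Appendix D: The asymptotic QNM spectra

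We follow the matching strategy of Refs. [5,12], with control of the errors. On a branch (7), the substitution $\psi=Q_0^{-1/4}\chi$ turns (1) into

$$\partial_z^2\chi+(p^2+U)\chi=0,\qquad p^2=\omega^2+2\omega b+\frac{Q_2}{Q_0},\qquad U=-Q_0^{-1/4}\,\partial_z^2Q_0^{1/4}, \tag{D1}$$

where $Q_2=a^2\Xi^2m^2+O(1)\Delta$.

*The local problem.* Let $\zeta=z-z_0$. Near $z_0$, the domain $\mathcal U$ is the sector $-\pi<\arg\zeta<\pi/2$.

In the polar case, $\Delta(-ia)=2iMa$ and $\zeta\simeq(r+ia)^2/2M$. Hence $Q_0\simeq-8Ma^2\zeta$ and $b=i\gamma/\zeta+O(\zeta^{-1/2})$. In the equatorial case, $Q_0$ vanishes like $\zeta^{2/3}$ and $b=O(\zeta^{-2/3})$. In both cases, the integral (9) converges.

As $\omega\to\infty$ at fixed $\xi=\omega\zeta\ne0$, Eq. (D1) tends locally uniformly to Whittaker's equation,

$$\partial_\xi^2\chi+\Big(1+\frac{2i\gamma}\xi+\frac{1/4-\nu^2}{\xi^2}\Big)\chi=0, \tag{D2}$$

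with $\nu=\frac14$ (polar) or $\nu=\frac13$ (equatorial).

Let $W$ and $W_+$ be the solutions asymptotic to $\xi^{-\gamma}e^{i\xi}$ for $\arg\xi$ in $(0,\pi)$ and in $(-2\pi,-\pi)$, respectively. Let $W_-$ be asymptotic to $\xi^\gamma e^{-i\xi}$ for $\arg\xi\in(-\pi,0)$. Each decays in its sector and is therefore unique. The standard integral representation is

$$W=\frac{\xi^{-\gamma}e^{i\xi}}{\Gamma(\frac12+\gamma+\nu)}\int_0^\infty e^{-t}\,t^{\gamma+\nu-\frac12}\Big(1+\frac{it}{2\xi}\Big)^{\nu-\gamma-\frac12}dt .$$

When $\arg\xi$ decreases through $-\pi/2$, the singular point $t=2i\xi$ crosses the contour. Evaluating the resulting loop at large $\xi$ with Hankel's formula gives

$$W=W_+-is\,(2e^{i\pi/2})^{2\gamma}\,W_-,\qquad s=\frac{2\pi}{\Gamma(\frac12+\gamma+\nu)\,\Gamma(\frac12+\gamma-\nu)} . \tag{D3}$$

The duplication and reflection formulae give the values of $s$ in the table. They never vanish.

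*Three exact solutions.* Put $\theta_*=\arg z_0$, which lies in $(0,\pi/2)$ because $x_0,y_0>0$. Write $\vartheta=-\arg\omega\le\pi/2-\epsilon$. Fix $\theta_1$ strictly between $\arg(x_0+iy_0/2)$ and $\theta_*$, and suppose first that $\vartheta\ge\theta_1$.

We apply the LG theorem on the following straight paths, all of which lie in $\mathcal U$.

- The solution $h$ has sign $+$ and is based at infinity on the ray $\arg\zeta=\pi/2-\epsilon/2$. Its path follows this ray towards $z_0$.
- The solution $\chi_+$ has sign $+$ and is based at $iy_0/2$. Its paths run to $0$ and towards $z_0$.
- The solution $\chi_-$ has sign $-$ and is based at $x_0$. Its paths run to $0$ and towards $z_0$.

Paths towards $z_0$ stop at $|\xi|=\xi_0$, a large constant. On every path, $\operatorname{Im}(\omega z)$ varies in the required direction at a rate of at least a fixed multiple of $|\omega|$. Since $p=\omega[1+O(1/|\xi|+1/|\omega|)]$, all paths are progressive.

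The integrand of $\mathcal V$ is $O(|\omega|^{-1}|\zeta|^{-2})$, and it decays exponentially towards the horizon. On bounded parts of the paths, $p=\omega+b+O(|\omega|^{-1}|\zeta|^{-2})$. After rescaling by constants, we obtain there

$$\chi_\pm=\xi^{\mp\gamma}\exp\Big[\pm i\xi\pm i\int_{z_0}^z\Big(b-\frac{i\gamma}{\zeta}\Big)dz\Big]\big[1+O(1/|\xi|)\big],\qquad \frac{\partial_z\chi_\pm}{\chi_\pm}=\pm i\omega\big[1+O(1/|\xi|)\big], \tag{D4}$$

uniformly in $\omega$. The solution $h$ obeys the same formula as $\chi_+$ on its own ray. It decays towards the horizon, so it is a multiple of the ingoing solution. We normalise $h$ to equal the leading term of (D4) at one fixed point of the ray, which makes it holomorphic in $\omega$.

By (D4), the three solutions and their $\xi$-derivatives are bounded at $|\xi|=\xi_0$. Along subsequences, they therefore converge locally uniformly to solutions of (D2). Because (D4) is uniform, the limits inherit its asymptotics and must be $W$, $W_+$ and $W_-$. Taking Wronskians shows that the coefficients in $h=c_+\chi_++c_-\chi_-$ tend to those in (D3).

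*Quantisation.* At the wall, $\zeta=z_0e^{-i\pi}$. Equations (D3) and (D4) give

$$\frac{h}{\chi_+}=1-\mathcal R+o(1+|\mathcal R|),\qquad \frac{\partial_zh}{i\omega\chi_+}=1+\mathcal R+o(1+|\mathcal R|), \tag{D5}$$

where

$$\mathcal R=is\,e^{2i\delta-i\pi\gamma}\,(\omega t_*)^{2\gamma}\,e^{i\omega t_*}.$$

Replacing $\chi_+$ by its leading term makes the left sides holomorphic in $\omega$. The Dirichlet, Neumann and Robin conditions all take the form

$$1-\varrho\mathcal R+o(1+|\varrho\mathcal R|)=0 . \tag{D6}$$

Along any unbounded sequence of solutions, $\varrho\mathcal R\to1$. Also, $\partial_\omega\ln(\varrho\mathcal R)=it_*+O(1/\omega)$. By Rouché's theorem, there is exactly one simple QNM within $o(1)$ of each large root of $\varrho\mathcal R=1$, and there are no other large QNMs with $\vartheta\geq\theta_1$. Solving $\ln(\varrho\mathcal R)=2\pi in$ gives (10).

It remains to consider $\vartheta\le\theta_1$. The ray $\arg z=(\theta_1+\theta_*)/2$ lies in $\mathcal U$ and is progressive from the horizon all the way to the wall. Hence $h(0)\neq0$ and $\partial_z\ln h=i\omega[1+o(1)]$ at the wall. There are no large QNMs in these directions.

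*The thin shell.* Let $\Lambda=0$. Extend the paths of $\chi_-$ backwards from $x_0$ to infinity along $\arg(z-x_0)=-\pi/2-\epsilon/2$. This ray lies in the outer half-plane of Appendix C. It is progressive, and the integrand of $\mathcal V$ on it is $O(|\omega|^{-1}|z|^{-2})$.

Along the ray, $r\to\infty$ with $0<\arg(\omega r)<\pi$. The solution based at its far end is therefore exactly the analytic continuation of the outgoing solution. With this choice of $\chi_-$, Eqs. (D4) and (D5) are unchanged.

Condition (14) reads

$$\sqrt{Q_0(R)}\,\big(\partial_z\ln h-\partial_z\ln\chi_-\big)=\eta\qquad\text{at }z=0 .$$

For $\vartheta\le\theta_1$, the left side is asymptotic to $2i\omega\sqrt{Q_0(R)}$, so there are no large solutions. For $\vartheta\geq\theta_1$, the term $c_-\chi_-$ drops out of the Wronskian of $h$ and $\chi_-$ exactly, and the condition becomes

$$\frac h{\chi_+}=\frac{2i\omega\sqrt{Q_0(R)}}{\eta}\,[1+o(1)] .$$

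By (D5), this is (D6) with $\varrho=i\eta/(2\omega\sqrt{Q_0(R)})$. Inserting $\omega=(2\pi n/t_*)[1+o(1)]$ gives (15).
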